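\documentclass[a4paper,11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amsthm,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}

\def\R{\mathbb{R}}
\def\Z{\mathcal{Z}_0}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\J{\mathcal{J}}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\def\dist{\mathrm{dist}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{A short proof of the mean-field approximation\\ of many-boson dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Liard's theorem that the Wigner measures of many-boson states with bounded kinetic energy per particle are transported by the mean-field flow. We use neither the Wick calculus of unbounded symbols nor the superposition principle for continuity equations. The limit equation is derived from rank-one observables, and it is solved by testing it against small powers of the distance to a compact set moved by the flow.
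\end{abstract}

\noindent
{\footnotesize {\it Keywords}: Mean-field limit, Wigner measures, quantum de Finetti theorem, Liouville equation.}

\section{Introduction}

A large system of weakly interacting bosons is described, to leading order, by a nonlinear one-particle equation. The standard example is the Hamiltonian
\[
H_N=\sum_{i=1}^N\big(-\Delta_{x_i}+V(x_i)\big)+\frac1N\sum_{1\leq i<j\leq N}W(x_i-x_j)\,,
\]
which leads to the Hartree equation $i\partial_tz=(-\Delta+V)z+(W*|z|^2)z$. Rigorous derivations go back to \cite{Hep,GiVe,Spo} and mostly concern coherent or nearly factorized states. Ammari and Nier \cite{AN1} attached to an arbitrary sequence of states its Wigner measures, which are probability measures on the one-particle space. They showed that these measures follow the Hartree flow, first for bounded interactions \cite{AN2} and then for interactions of Coulomb type \cite{AN3}. Liard \cite{Li} extended this to an abstract kinetic energy $A$ and a form-bounded pair interaction, for all states with bounded kinetic energy per particle. We reprove his result as Theorem \ref{thm.main} below.

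The proof in \cite{Li} has two long parts. The first derives a Liouville equation for the Wigner measures by commuting $H_N$ with Weyl operators. These operators change the number of particles, so a Wick calculus for unbounded symbols on the Fock space has to be developed. The second part is the uniqueness theorem of Ammari and Liard \cite{AL}. It rests on an infinite-dimensional version of the superposition principle \cite{AGS,Man}, which represents a solution of the Liouville equation by a measure on a space of paths. The closest later work we know is that of Rouffort \cite{Ro}. He weakens the hypothesis on the mean-field equation, but takes the first part from \cite{Li} and again uses a measure on paths. We replace both parts.
\begin{itemize}
\item \emph{Convergence.} We differentiate only the expectations of the rank-one operators $|\xi^{\otimes k}\ra\la\xi^{\otimes k}|$, which preserve the number of particles. We also observe that the hypothesis \eqref{D1} for trapped bosons implies the compactness hypothesis \eqref{D2}. A single finite-rank approximation then gives the limit in both cases.
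\item \emph{Uniqueness.} Let $K_t$ be the image of a compact set $K$ under the flow and let $\mu_t$ be a Wigner measure at time $t$. The Lipschitz estimate assumed in \cite{Li} gives directly
\[
\Big|\int\dist(z,K_t)^{2\alpha}\,d\mu_t-\int\dist(z,K)^{2\alpha}\,d\mu_0\Big|\leq C_{K,t}\,\alpha\,,\qquad 0<\alpha<1\,.
\]
As $\alpha\to0$ this becomes $\mu_t(K_t)=\mu_0(K)$, which identifies $\mu_t$.
\end{itemize}
Apart from textbook material, the only result we quote is the weak quantum de Finetti theorem \cite{AN1,LNR}. It involves no Hamiltonian and no dynamics, and it is also an input of the earlier proofs.

Several ingredients are borrowed. The scheme of compactness followed by uniqueness, and the computation in Proposition \ref{pr.duhamel}, belong to the BBGKY method \cite{Spo,BGM}. The extraction of one subsequence for all times is as in \cite{AN2}. De Finetti measures were applied to hierarchies in \cite{CHPS}, and the equivalence between hierarchies and Liouville equations, of which Lemma \ref{lm.test} is a simple instance, is due to \cite{ALR}. Our uniqueness argument is related to the logarithmic estimates of Crippa and De Lellis \cite{CDL}, to the test functions built on compact flow tubes by Caravenna and Crippa \cite{CC}, and to the comparison with one Hartree trajectory in \cite{KP}. We have not found it in this form in the literature.

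\bigskip
\noindent
\emph{Overview:} Section \ref{se.prelim} states the hypotheses and the theorem. Section \ref{se.quantum} contains the computation at fixed $N$, Section \ref{se.conv} passes to the limit, and Section \ref{se.liouville} solves the limit equation. The appendix constructs the mean-field flow, whose existence is a hypothesis in \cite{Li}.

\section{Preliminaries and results}
\label{se.prelim}

\noindent
\textit{General framework:}
Let $\Z$ be a separable complex Hilbert space, with inner product antilinear on the left. We write $\vee^n\Z\subset\otimes^n\Z$ for the symmetric tensors and $\mathcal S_n$ for the orthogonal projection onto them. Subscripts on an operator indicate the factors on which it acts, $Q(\cdot)$ denotes a form domain with its graph norm, and $Q'(\cdot)$ is its dual. The model consists of an operator $A$ and a form $q$ such that
\begin{gather}
\label{A1}\tag{A1}
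A\ \text{is self-adjoint and non-negative on }\Z\,,\\
\label{A2}\tag{A2}
\begin{gathered}
q\ \text{is a symmetric sesquilinear form on }Q(A_1+A_2)\subset\otimes^2\Z\,,\ \text{and}\\
\pm q\leq a(A_1+A_2)+b\quad\text{for some }0<a<1,\ b>0\,.
\end{gathered}
\end{gather}
Only the values of $q$ on symmetric vectors enter the bosonic Hamiltonian and the other hypotheses of \cite{Li}. We therefore replace $q$ by $q(\mathcal S_2\,\cdot,\mathcal S_2\,\cdot)$, which still satisfies \eqref{A2}. Put
\[
\Lambda=(A+1)^{1/2},\qquad\Lambda_{ij}=(A_i+A_j+1)^{1/2},\qquad\|z\|_Q=\|\Lambda z\|\,,
\]
with $\|z\|_Q=+\infty$ for $z\notin Q(A)$. By \eqref{A2}, $q=\la\Lambda_{12}\,\cdot,\hat q\,\Lambda_{12}\,\cdot\ra$ with $\hat q$ bounded and self-adjoint. On $\otimes^N\Z$ we define $q_{i,j}=\la\Lambda_{ij}\,\cdot,\hat q_{ij}\Lambda_{ij}\,\cdot\ra$ and
\[
H_N=H_N^0+q_N\,,\qquad H_N^0=\sum_{i=1}^NA_i\,,\qquad q_N=\frac1N\sum_{1\leq i<j\leq N}q_{i,j}\,.
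\]
Tensoring \eqref{A2} with the identity and summing over the pairs gives
\begin{equation}
\label{eq.klmn}
\pm q_N\leq aH_N^0+bN\,.
\end{equation}
By the KLMN theorem \cite[Theorem X.17]{RS}, the form $H_N$ defines a self-adjoint operator with form domain $Q(H_N^0)$. It commutes with permutations, and its restriction to $\vee^N\Z$ is the many-boson Hamiltonian.

\bigskip
\noindent
\textit{The mean-field dynamics:}
Let $q_0(z)=\frac12q(z^{\otimes2},z^{\otimes2})$ and $F=\partial_{\bar z}q_0$, so that
\[
\la\xi,F(z)\ra=q(\xi\otimes z,z\otimes z)\,,\qquad\xi,z\in Q(A)\,.
\]
The mean-field equation is
\begin{equation}
\label{eq.mf}
i\partial_t\gamma=A\gamma+F(\gamma)\,,\qquad\gamma(0)=z\,,
\end{equation}
and a strong solution on an interval $I$ is a solution in $\mathcal C(I,Q(A))\cap\mathcal C^1(I,Q'(A))$. We assume that $F$ takes its values in $\Z$ and that
\begin{equation}
\label{L}\tag{L}
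\|F(z)-F(y)\|\leq L\,\big(\|z\|_Q^2+\|y\|_Q^2\big)\,\|z-y\|\,,\qquad z,y\in Q(A)\,.
\end{equation}
This is item (ii) of Assumption (C) in \cite{Li}. There it is stated on balls of $\Z$, which is equivalent because both sides are homogeneous of degree three. Our phase space is
\[
X=\{z\in Q(A):\|z\|\leq1\}\,,
\]
a complete separable metric space for $\|\cdot\|_Q$. Closed balls of $Q(A)$ are closed in $\Z$, so the Borel sets of $X$ are exactly the Borel sets of $\Z$ contained in $X$. The next statement is proved in the appendix.

\begin{prop}
\label{pr.flow}
Assume \eqref{A1}, \eqref{A2} and \eqref{L}. For $z\in X$, equation \eqref{eq.mf} has exactly one strong solution $t\mapsto\Phi_t(z)$ on every interval containing $0$. Moreover $\|\Phi_t(z)\|=\|z\|$, and $\Phi:\R\times X\to X$ is continuous.
\end{prop}

In the interaction representation, the curve $y(t)=\widetilde\Phi_t(z):=e^{itA}\Phi_t(z)$ belongs to $\mathcal C^1(\R,\Z)$ and solves
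\[
\dot y(t)=v_t(y(t))\,,\qquad v_t(z):=-ie^{itA}F(e^{-itA}z)\,.
\]
Each $v_t$ satisfies \eqref{L}. In particular $\|v_t(z)\|\leq L\|z\|_Q^2$ on $X$.

\bigskip
\noindent
\textit{The Wigner measures:}
From now on $\Psi^{(N)}$ denotes a unit vector of $\vee^N\Z$, and $N$ may run through a subsequence. Let $a(\xi)$ be the scaled annihilation operator, equal to $\sqrt{n/N}\,\la\xi|\otimes1$ on $\vee^n\Z$.

\begin{dfn}
A Borel probability measure $\mu$ on $\Z$ is a Wigner measure of $(\Psi^{(N)})$ if, along some subsequence,
\begin{equation}
\label{eq.wigner}
\la\Psi^{(N)},e^{i\pi(a(\xi)+a^*(\xi))}\Psi^{(N)}\ra\longrightarrow\int e^{2i\pi\Re\la\xi,z\ra}\,d\mu(z)\qquad\text{for all }\xi\in\Z\,.
\end{equation}
\end{dfn}

We shall work with $k$-particle observables instead. We write $\Psi^{(N)}\rightsquigarrow\mu$ when $\mu$ is a Borel probability measure on the closed unit ball of $\Z$, invariant under the rotations $z\mapsto e^{i\theta}z$, such that
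\begin{equation}
\label{eq.rdm}
\lim_{N\to\infty}\la\Psi^{(N)},(B\otimes1)\Psi^{(N)}\ra=\int\la z^{\otimes k},Bz^{\otimes k}\ra\,d\mu(z)
\end{equation}
for all $k\geq1$ and all compact operators $B$ on $\vee^k\Z$. One may equally take $B$ compact on $\otimes^k\Z$, since both sides depend only on $\mathcal S_kB\mathcal S_k$.

\begin{thm}[Weak quantum de Finetti theorem; {\cite[Theorem 2.2]{LNR}}, see also \cite{AN1}]
\label{thm.definetti}
If the limit on the left of \eqref{eq.rdm} exists for all $k\geq1$ and all compact $B$, then $\Psi^{(N)}\rightsquigarrow\mu$ for some $\mu$.
\end{thm}

\subsection{Results}

For $\xi\in Q(A)$ and $\lambda,\lambda'\geq1$, define a bounded operator $G_\xi(\lambda',\lambda):\vee^2\Z\to\Z$ by
\[
\la u,G_\xi(\lambda',\lambda)w\ra=q\big(\xi\otimes(A+\lambda')^{-1/2}u,\,(A_1+A_2+\lambda)^{-1/2}w\big)\,,
\]
and put $G_\xi=G_\xi(1,1)$. The two alternative hypotheses of \cite{Li} require, for all $\xi$ in a dense subspace $D$ of $Q(A)$, that
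\begin{gather}
\label{D1}\tag{D1}
A\ \text{has compact resolvent and }\lim_{\lambda\to\infty}\big(\|G_\xi(1,\lambda)\|+\|G_\xi(\lambda,1)\|\big)=0\,,\\
\label{D2}\tag{D2}
G_\xi\ \text{is compact}\,.
\end{gather}

\begin{thm}
\label{thm.main}
Assume \eqref{A1}, \eqref{A2}, \eqref{L}, and one of \eqref{D1}, \eqref{D2}. Suppose that $(\Psi^{(N)})$ has a single Wigner measure $\mu_0$ and that $\la\Psi^{(N)},H_N^0\Psi^{(N)}\ra\leq CN$ with $C$ independent of $N$. Then $\mu_0(X)=1$, and for every $t\in\R$ the sequence $\Psi_t^{(N)}=e^{-itH_N}\Psi^{(N)}$ has a single Wigner measure, namely the probability measure on $X$ given by
\[
\mu_t=(\Phi_t)_\sharp\mu_0\,.
\]
Moreover $\Psi_t^{(N)}\rightsquigarrow\mu_t$.
\end{thm}

\begin{remarks}\ \\
1) This contains \cite[Theorem 2.2]{Li}. There, items (i) and (iii) of Assumption (C) also postulate a continuous flow on some time interval $I$, and the conclusion is for $t\in I$. By uniqueness that flow is a restriction of $\Phi$. A reader who grants a continuous flow $I\times X\to X$ may skip the appendix and restrict all times to $I$.\\
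2) The statement in \cite{Li} is written with the open unit ball. The closed ball is needed in general: for a unit vector $\varphi\in Q(A)$, the Wigner measure of $\varphi^{\otimes N}$ lives on the circle $\{e^{i\theta}\varphi\}$. Since $\Phi_t$ preserves the norm, $\mu_t$ is carried by the open ball exactly when $\mu_0$ is.\\
3) We use \eqref{L} in an essential way. We do not reprove the extension in \cite{Ro}, where \eqref{L} is replaced by the uniqueness of weak solutions of \eqref{eq.mf}.
\end{remarks}

The hypotheses of Theorem \ref{thm.main} are in force in Sections \ref{se.quantum}--\ref{se.liouville}.

\section{Properties of the quantum dynamics}
\label{se.quantum}

For a symmetric tensor $\Theta$ put $\E(\Theta)=\la\Theta,(A_1+1)\Theta\ra$, so that $\|\Lambda_{ij}\Theta\|^2\leq2\E(\Theta)$. Let $\widetilde\Psi_t^{(N)}=e^{itH_N^0}\Psi_t^{(N)}$. By \eqref{eq.klmn} and the conservation of energy,
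\[
(1-a)\la\Psi_t^{(N)},H_N^0\Psi_t^{(N)}\ra-bN\leq\la\Psi^{(N)},H_N\Psi^{(N)}\ra\leq\big((1+a)C+b\big)N\,.
\]
Hence there is a constant $E$ such that
\begin{equation}
\label{eq.energy}
\E(\widetilde\Psi_t^{(N)})=\E(\Psi_t^{(N)})\leq E\qquad\text{for all }N\text{ and }t\,.
\end{equation}
For $k\geq1$ and $\xi\in Q(A)$ we set
\[
\xi_t=e^{-itA}\xi\,,\qquad P_\xi=|\xi^{\otimes k}\ra\la\xi^{\otimes k}|\otimes1\,,\qquad\J_N(t)=\la\widetilde\Psi_t^{(N)},P_\xi\widetilde\Psi_t^{(N)}\ra\,.
\]

\begin{prop}
\label{pr.duhamel}
Fix $k$ and $\xi$. The functions $\J_N$, $N>k$, are of class $\mathcal C^1$, their derivatives are bounded uniformly in $N$ and $t$, and
\begin{equation}
\label{eq.duhamel}
\J_N'(t)=2k\,\Im q_{k,k+1}\big(P_{\xi_t}\Psi_t^{(N)},\Psi_t^{(N)}\big)+O(1/N)\,.
\end{equation}
\end{prop}

\begin{proof}
We drop the superscript $(N)$. As $Q(H_N)=Q(H_N^0)$, the curve $\widetilde\Psi_t$ is continuous in $Q(H_N^0)$ and $\mathcal C^1$ in $Q'(H_N^0)$, with $\la\Theta,i\partial_t\widetilde\Psi_t\ra=q_N(e^{-itH_N^0}\Theta,\Psi_t)$ for $\Theta\in Q(H_N^0)$. For $i\leq k$ we have $\|A_i^{1/2}P_{\xi_t}\|\leq\|\xi\|_Q^{2k}$, and for $i>k$ the operator $P_{\xi_t}$ commutes with $A_i$. So $P_{\xi_t}$ is bounded on $Q(H_N^0)$, and it is bounded on each $Q(A_i+A_j)$ uniformly in $i,j,N,t$. The first fact gives
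\[
\J_N'(t)=2\Re\la P_\xi\widetilde\Psi_t,\partial_t\widetilde\Psi_t\ra=\frac2N\sum_{i<j}\Im q_{i,j}(P_{\xi_t}\Psi_t,\Psi_t)\,.
\]
By the second fact and \eqref{eq.energy}, the terms of this sum are uniformly bounded. Those with $k<i<j$ vanish, because $P_{\xi_t}$ is self-adjoint and acts on other variables than $q_{i,j}$. Those with $i<j\leq k$ contribute $O(1/N)$. The remaining $k(N-k)$ terms are equal by symmetry.
\end{proof}

\section{Convergence arguments}
\label{se.conv}

Fix an orthonormal basis $(e_j)$ of $\Z$ which is a union of orthonormal bases of the spectral subspaces $1_{[m,m+1)}(A)\Z$, $m=0,1,\dots$ Then $e_j\in Q(A)$ and
\begin{equation}
\label{eq.basis}
\sum_j|\la\Lambda e_j,z\ra|^2=\|z\|_Q^2\in[0,\infty]\qquad\text{for all }z\in\Z\,.
\end{equation}
Let $\pi_n$ be the orthogonal projection onto $V_n=\mathrm{span}\{e_j:j\leq n\}$. We shall use polarization in the following form.
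\begin{equation}
\label{eq.polar}
\begin{gathered}
\text{The operators }|\xi^{\otimes k}\ra\la\xi^{\otimes k}|\text{, where }\xi\in V_n\text{ has coordinates in }\mathbb Q+i\mathbb Q\,,\\
\text{span all operators on }\vee^kV_n\,.
\end{gathered}
\end{equation}
Indeed, if $B$ is orthogonal to all of them, then $\la\xi^{\otimes k},B\xi^{\otimes k}\ra$ is the zero polynomial in $(\xi,\bar\xi)$. Its coefficients are non-zero multiples of the matrix entries of $B$, so $B=0$.

\subsection{Convergence at a fixed time}

\begin{lm}
\label{lm.wigner}
Let $\Theta^{(N)}\in\vee^N\Z$ be unit vectors with $\Theta^{(N)}\rightsquigarrow\mu$ and $\E(\Theta^{(N)})\leq E$. Then $\mu$ is the only Wigner measure of $(\Theta^{(N)})$, and $\int\|z\|_Q^2\,d\mu\leq E$. In particular $\mu(X)=1$.
\end{lm}

\begin{proof}
Normal ordering gives $e^{i\pi(a(\xi)+a^*(\xi))}=e^{-\pi^2\|\xi\|^2/(2N)}e^{i\pi a^*(\xi)}e^{i\pi a(\xi)}$ on $\vee^N\Z$. The expectation of this operator in $\Theta^{(N)}$ is therefore
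\[
e^{-\pi^2\|\xi\|^2/(2N)}\sum_{k=0}^N\frac{(-\pi^2)^k}{(k!)^2}\,\frac{N!}{(N-k)!\,N^k}\,\big\la\Theta^{(N)},(|\xi^{\otimes k}\ra\la\xi^{\otimes k}|\otimes1)\Theta^{(N)}\big\ra\,.
\]
By dominated convergence it tends to $\sum_k(-\pi^2)^k(k!)^{-2}\int|\la\xi,z\ra|^{2k}d\mu$. By rotation invariance this equals $\int e^{i\pi\la\xi,z\ra}e^{i\pi\la z,\xi\ra}d\mu$. Thus \eqref{eq.wigner} holds along the whole sequence, and the first claim follows because a probability measure on $\Z$ is determined by its characteristic function. For the second, take $B=|\Lambda e_j\ra\la\Lambda e_j|$ in \eqref{eq.rdm}, sum over $j$, and use \eqref{eq.basis} and Fatou's lemma.
\end{proof}

\begin{lm}
\label{lm.compact}
Under either \eqref{D1} or \eqref{D2}, the operator $G_\xi$ is compact for every $\xi\in Q(A)$.
\end{lm}

\begin{proof}
Since $A_1+A_2+1\leq\Lambda^2\otimes\Lambda^2$, the antilinear map $\xi\mapsto G_\xi$ satisfies $\|G_\xi\|\leq\|\hat q\|\,\|\xi\|_Q$. So it suffices to treat $\xi\in D$ under \eqref{D1}. In that case the projection $1_{[0,\lambda]}(A_1+A_2)$ has finite rank. As $(x+\lambda)/(x+1)\leq2$ for $x>\lambda$,
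\[
\|G_\xi-G_\xi1_{[0,\lambda]}(A_1+A_2)\|\leq\sqrt2\,\|G_\xi(1,\lambda)\|\underset{\lambda\to\infty}{\longrightarrow}0\,.\qedhere
\]
\end{proof}

\begin{prop}
\label{pr.limit}
Let $\Theta^{(N)}$ and $\mu$ be as in Lemma \ref{lm.wigner}. For $k\geq1$ and $\xi\in Q(A)$,
\[
\lim_{N\to\infty}q_{k,k+1}\big(P_\xi\Theta^{(N)},\Theta^{(N)}\big)=\int|\la\xi,z\ra|^{2k-2}\la z,\xi\ra\la\xi,F(z)\ra\,d\mu(z)\,.
\]
\end{prop}

\begin{proof}
For a bounded operator $G:\vee^2\Z\to\Z$ and a symmetric tensor $\Theta$ of order at least $k+1$ with $\E(\Theta)<\infty$, put
\[
\beta_G(\Theta)=\Big\la\big(\la\xi|^{\otimes k}\otimes\Lambda\otimes1\big)\Theta\,,\ \big(\la\xi|^{\otimes(k-1)}\otimes G\Lambda_{12}\otimes1\big)\Theta\Big\ra\,.
\]
The identity $q(\xi\otimes u,w)=\la\Lambda u,G_\xi\Lambda_{12}w\ra$ shows that $q_{k,k+1}(P_\xi\Theta,\Theta)=\beta_{G_\xi}(\Theta)$. For $\Theta=z^{\otimes(k+1)}$ this is the integrand in the statement. So we must prove, for $G=G_\xi$, that
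\begin{equation}
\label{eq.beta}
\beta_G(\Theta^{(N)})\longrightarrow\int\beta_G(z^{\otimes(k+1)})\,d\mu(z)\,.
\end{equation}
If $G=|u\ra\la w|$ with $u\in Q(A)$ and $w\in Q(A_1+A_2)\cap\vee^2\Z$, then \eqref{eq.beta} is \eqref{eq.rdm} for the rank-one operator $B=|\xi^{\otimes k}\otimes\Lambda u\ra\la\xi^{\otimes(k-1)}\otimes\Lambda_{12}w|$. Such $G$ span a norm-dense subspace of the compact operators. By the Cauchy--Schwarz inequality,
\[
|\beta_G(\Theta)|\leq\sqrt2\,\|\xi\|^{2k-1}\,\|G\|\,\E(\Theta)\,,
\]
and $\E(z^{\otimes(k+1)})\leq\|z\|_Q^2$ on $X$. By Lemma \ref{lm.wigner}, both sides of \eqref{eq.beta} are thus linear functionals of $G$ of norm at most $\sqrt2\|\xi\|^{2k-1}E$. Hence \eqref{eq.beta} holds for all compact $G$, and Lemma \ref{lm.compact} concludes.
\end{proof}

\subsection{Convergence for all times}

For a function $f$ on $\R\times\Z$ with real differential $d_zf$, let
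\[
\T f(s,z)=\partial_sf(s,z)+d_zf(s,z)[v_s(z)]\,,\qquad z\in X\,.
\]
The Liouville equation for a family of measures $(\tilde\mu_t)$, tested against $f$, is the identity
\begin{equation}
\label{eq.liouville}
\int f(t,z)\,d\tilde\mu_t(z)-\int f(0,z)\,d\tilde\mu_0(z)=\int_0^t\!\!\int\T f(s,z)\,d\tilde\mu_s(z)\,ds\,,\qquad t\in\R\,.
\end{equation}

\begin{prop}
\label{pr.extract}
Every subsequence has a further subsequence along which $\widetilde\Psi_t^{(N)}\rightsquigarrow\tilde\mu_t$ for all $t\in\R$. The measures $\tilde\mu_t$ satisfy $\tilde\mu_0=\mu_0$ and $\int\|z\|_Q^2\,d\tilde\mu_t\leq E$, and \eqref{eq.liouville} holds for $f=|\la\xi,z\ra|^{2k}$ whenever $\xi\in Q(A)$ and $k\geq1$.
\end{prop}

\begin{proof}
By Proposition \ref{pr.duhamel}, Ascoli's theorem and a diagonal extraction, we may assume that $\J_N(t)$ converges for all $t$, for each of the countably many pairs $(k,\xi)$ occurring in \eqref{eq.polar}. The corresponding rank-one operators span a dense subspace of the compact operators on $\vee^k\Z$. So Theorem \ref{thm.definetti} applies at each time and provides $\tilde\mu_t$. Lemma \ref{lm.wigner} and \eqref{eq.energy} give $\tilde\mu_0=\mu_0$ and the moment bound.

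Conjugating $B$ by $(e^{itA})^{\otimes k}$ in \eqref{eq.rdm} shows that
\begin{equation}
\label{eq.back}
\Psi_t^{(N)}\rightsquigarrow(e^{-itA})_\sharp\tilde\mu_t\,.
\end{equation}
Now let $\xi\in Q(A)$ be arbitrary and apply Proposition \ref{pr.limit} to the right side of \eqref{eq.duhamel}. Since $\la\xi_t,F(e^{-itA}z)\ra=i\la\xi,v_t(z)\ra$, we find for every $t$
\[
\J_N'(t)\longrightarrow\int2k\,|\la\xi,z\ra|^{2k-2}\,\Re\big(\la z,\xi\ra\la\xi,v_t(z)\ra\big)\,d\tilde\mu_t(z)=\int\T f(t,z)\,d\tilde\mu_t(z)\,.
\]
Bounded convergence in $\J_N(t)-\J_N(0)=\int_0^t\J_N'(s)\,ds$ gives \eqref{eq.liouville}.
\end{proof}

\section{The Liouville equation}
\label{se.liouville}

In this section $(\tilde\mu_t)$ is any family given by Proposition \ref{pr.extract}.

\subsection{Transport of compact sets}

\begin{lm}
\label{lm.test}
Equation \eqref{eq.liouville} holds for every $f\in\mathcal C^1(\R\times\Z,\R)$ whose differential is bounded on bounded sets.
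\end{lm}

\begin{proof}
First let $f$ be a monomial of degree $k$ in the coordinates $\la e_j,z\ra$, $j\leq n$, and of degree $k'$ in their conjugates. If $k=k'$, then $f$ is constant or, by \eqref{eq.polar}, a linear combination of the functions in Proposition \ref{pr.extract}. If $k\neq k'$, then the rotation $z\mapsto e^{i\theta}z$ multiplies both $f$ and $\T f$ by $e^{i(k-k')\theta}$, so all the integrals in \eqref{eq.liouville} vanish. Multiplying by powers of $s$ and using the product rule, we obtain \eqref{eq.liouville} for all polynomials in $s$ and the real coordinates of $\pi_nz$.

Now let $f$ be as in the statement. On compact subsets of the finite-dimensional space $\R\times V_n$, it can be approximated by polynomials uniformly together with its first derivatives. Since $\int\|v_s\|\,d\tilde\mu_s\leq LE$, equation \eqref{eq.liouville} holds for $f_n(s,z)=f(s,\pi_nz)$. Finally, $f_n\to f$ and
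\[
\T f_n(s,z)=\partial_sf(s,\pi_nz)+d_zf(s,\pi_nz)[\pi_nv_s(z)]\longrightarrow\T f(s,z)
\]
pointwise on $\R\times X$. For bounded $s$, both sequences are dominated by a multiple of $1+\|z\|_Q^2$, so dominated convergence concludes. At each step the inner integral in \eqref{eq.liouville} is measurable in $s$, as a pointwise limit of measurable functions.
\end{proof}

The next proposition takes the place of the superposition principle.

\begin{prop}
\label{pr.unique}
For every $t\in\R$ and every compact set $K\subset X$,
\[
\tilde\mu_t\big(\widetilde\Phi_t(K)\big)=\mu_0(K)\,.
\]
\end{prop}

\begin{proof}
We may assume $K\neq\emptyset$. By the continuity of the flow, the sets $K_s=\widetilde\Phi_s(K)$ are compact, and for $|s|\leq|t|$ they lie in a ball $\{\|\cdot\|_Q\leq R\}$. Take a dense sequence $(z_j)$ in $K$. Then the points $y_j(s)=\widetilde\Phi_s(z_j)$ are dense in $K_s$. We smooth the squared distance to $K_s$, measured in $\Z$, by setting
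\[
g_n=\Big(\sum_{j=1}^nr_j^{-n}\Big)^{-1/n},\qquad\text{where}\quad r_j(s,z)=\frac1n+\|z-y_j(s)\|^2\,.
\]
Since $n^{-1/n}\min_{j\leq n}r_j\leq g_n\leq\min_{j\leq n}r_j$, we have for $z\in X$
\[
0<g_n(s,z)\leq5\,,\qquad\lim_{n\to\infty}g_n(s,z)=\dist(z,K_s)^2\,.
\]
Put $\ell(z)=2L(\|z\|_Q^2+R^2)$. For $|s|\leq|t|$ and $z\in X$, the estimate \eqref{L} gives
\[
|\T r_j|=2\,\big|\Re\big\la z-y_j(s),\,v_s(z)-v_s(y_j(s))\big\ra\big|\leq\ell\,r_j\,.
\]
The same bound passes to $g_n$, with no dependence on $n$:
\[
|\T g_n|=g_n^{n+1}\Big|\sum_{j=1}^nr_j^{-n-1}\,\T r_j\Big|\leq\ell\,g_n\,.
\]
Hence $|\T(g_n^\alpha)|\leq\alpha\,\ell\,g_n^\alpha\leq5\alpha\,\ell$ for $0<\alpha<1$. Lemma \ref{lm.test} applies to $g_n^\alpha$ because $r_j\geq1/n$. Using it and letting $n\to\infty$, we obtain
\[
\Big|\int\dist(z,K_t)^{2\alpha}\,d\tilde\mu_t(z)-\int\dist(z,K)^{2\alpha}\,d\mu_0(z)\Big|\leq10\,\alpha\,L\,(E+R^2)\,|t|\,.
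\]
The sets $K_t$ and $K$ are closed in $\Z$. So, as $\alpha\to0$, the two integrands converge boundedly on $X$ to the indicator functions of $X\setminus K_t$ and $X\setminus K$. Therefore $1-\tilde\mu_t(K_t)=1-\mu_0(K)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.main}}

Let $S\subset X$ be a Borel set. For every compact $K\subset\widetilde\Phi_t^{-1}(S)$, Proposition \ref{pr.unique} gives $\mu_0(K)\leq\tilde\mu_t(S)$. Since $X$ is complete and separable, $\mu_0$ is inner regular, and thus $\mu_0(\widetilde\Phi_t^{-1}(S))\leq\tilde\mu_t(S)$. The same inequality for $X\setminus S$ forces equality. Hence $\tilde\mu_t=(\widetilde\Phi_t)_\sharp\mu_0$.

By \eqref{eq.back}, every subsequence therefore has a further subsequence along which $\Psi_t^{(N)}\rightsquigarrow(\Phi_t)_\sharp\mu_0$. The limit does not depend on the subsequence, so the whole sequence converges in this sense. By Lemma \ref{lm.wigner}, its only Wigner measure is $(\Phi_t)_\sharp\mu_0$.\qed

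\appendix
\section{The mean-field flow}

We prove Proposition \ref{pr.flow} by the usual truncation and energy argument; compare \cite[Chapter 3]{Caz}.

\medskip
\noindent
\textit{Uniqueness:}
Call $\gamma$ a mild solution if it is continuous in $\Z$, locally bounded in $Q(A)$, and
\[
\gamma(t)=e^{-itA}z-i\int_0^te^{-i(t-s)A}F(\gamma(s))\,ds\,.
\]
The strong solutions are the mild solutions that are continuous in $Q(A)$. For a mild solution, $y(t)=e^{itA}\gamma(t)$ is $\mathcal C^1$ in $\Z$ and $\dot y=v_t(y)$. Its norm is constant because $\la u,F(u)\ra=2q_0(u)$ is real. By \eqref{L} and Gronwall's lemma, two mild solutions bounded by $R$ in $Q(A)$ between the times $0$ and $t$ satisfy
\begin{equation}
\label{eq.gronwall}
\|\gamma(t)-\eta(t)\|\leq e^{2LR^2|t|}\,\|\gamma(0)-\eta(0)\|\,.
\end{equation}

\noindent
\textit{Existence:}
Let $z\in X$, $\Pi_n=1_{[0,n]}(A)$ and $h(u)=\la u,Au\ra+q_0(u)$. On $\Pi_n\Z$, the problem
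\[
i\dot\gamma_n=A\gamma_n+\Pi_nF(\gamma_n)\,,\qquad\gamma_n(0)=\Pi_nz\,,
\]
is an ordinary differential equation whose vector field is Lipschitz on bounded sets. It conserves the norm, and also $h$, since $\frac d{dt}h(\gamma_n)=2\Re\la\dot\gamma_n,i\dot\gamma_n\ra=0$. By \eqref{A2}, $|q_0(u)|\leq a\la u,Au\ra+b/2$ on $X$. So $\gamma_n$ is global and $\|\gamma_n(t)\|_Q\leq R$, where $R$ depends only on $a$, $b$ and an upper bound for $\|z\|_Q$. For $m\geq n$, the difference $w=\gamma_m-\gamma_n$ satisfies
\[
\frac12\frac d{dt}\|w\|^2=\Im\la w,F(\gamma_m)-F(\gamma_n)\ra+\Im\la(1-\Pi_n)\gamma_m,F(\gamma_n)\ra\,.
\]
The right side is at most $2LR^2\|w\|^2+LR^3n^{-1/2}$ in absolute value. By Gronwall's lemma, $\gamma_n(t)$ converges in $\Z$, locally uniformly in $t$, to a limit $\Phi_t(z)$ with $\|\Phi_t(z)\|_Q\leq R$. By \eqref{L} the limit is a mild solution.

\medskip
\noindent
\textit{Continuity:}
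On bounded subsets of $Q(A)$, and for the topology of $\Z$, the function $q_0(u)=\frac12\la u,F(u)\ra$ is continuous by \eqref{L}, and so $h$ is lower semicontinuous. Hence $h(\Phi_t(z))\leq\lim h(\Pi_nz)=h(z)$. Uniqueness gives $\Phi_{-t}\circ\Phi_t=\mathrm{Id}$, so in fact $h(\Phi_t(z))=h(z)$. Now let $(t_n,z_n)\to(t,z)$ in $\R\times X$. The vectors $u_n=\Phi_{t_n}(z_n)$ are bounded in $Q(A)$. By \eqref{eq.gronwall} they converge to $u=\Phi_t(z)$ in $\Z$, and hence weakly in $Q(A)$. Moreover
\[
\|u_n\|_Q^2=h(z_n)-q_0(u_n)+\|z_n\|^2\longrightarrow h(z)-q_0(u)+\|z\|^2=\|u\|_Q^2\,.
\]
So $u_n\to u$ in $Q(A)$. Thus $\Phi$ is continuous, and in particular its trajectories are strong solutions.\qed

\end{document}
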